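\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}

\title{A Simple Philosopher Inequality for Online Bayesian Matching,\\
via Extreme Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Derakhshan, Pollner, Saberi and Wajc (SODA'25) showed that the optimal online policy
for edge-weighted stochastic bipartite matching can be $0.678$-approximated in polynomial time.
Their proof combines pivotal sampling, a fractional bucketing inequality and a computer-assisted
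optimization.

We give a two-page proof that uses none of these. It handles general type distributions
directly, and it yields the slightly better ratio $0.69$. The probability that an arrival is
matched is a concave function of its LP variables, which range over a cube cut by one halfspace.
It is therefore enough to analyze extreme points, where at most one variable is fractional. For
a suitable cubic rescaling of the LP solution, this case follows from two Taylor bounds on the
exponential function.
\end{abstract}

\section{Introduction}

In \emph{online stochastic bipartite matching}, a set of offline nodes is available from the
start, and online nodes appear one at a time. Each online node draws its edge weights from its
own known distribution, and must then be matched to a free offline node or lost for good. The
goal is a matching of large expected weight.

Against a prophet who sees all weights in advance, the best achievable ratio is $1/2$
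\cite{KS78,FGL15}. Papadimitriou, Pollner, Saberi and Wajc \cite{PPSW21} asked how close an
efficient algorithm can come to the best \emph{online} algorithm, whose running time is
unrestricted. Guarantees of this kind are now called \emph{philosopher inequalities}. They proved
that some constant ratio below $1$ is $\mathsf{PSPACE}$-hard to attain, and gave a ratio of
$0.51$. After an improvement in \cite{SW21}, the ratio rose to $1-1/e$ \cite{BDL22}, then to
$0.652$ \cite{NSW25}, and then to $0.678$ in the work of Braverman, Derakhshan, Pollner, Saberi
and Wajc \cite{BDPSW25}. To our knowledge the last is the best ratio known, and no simpler proof
of it has appeared.

The $1-1/e$ bound has a one-paragraph proof \cite[Section 3]{BDPSW25}, while the proof of $0.678$
is long and ends in a grid search. We show that the stronger bound also has a short proof.

\subsection{Our Contributions}

We prove the main theorem of \cite{BDPSW25} in full generality, with a slightly larger constant.

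\begin{thm}\label{thm:main}
Edge-weighted online stochastic bipartite matching, with arbitrary independent type
distributions, admits a polynomial-time online algorithm whose expected weight is at least
$0.69\cdot\opton$, where $\opton$ is the value of the optimal online algorithm.
\end{thm}

The proof is self-contained, and its only numerical step is the estimate $e^{0.82}>2.26$. It
needs no dependent rounding, no bucketing, no split of the offline nodes by degree, and no
separate treatment of Bernoulli arrivals. Since $0.69>0.685$, the theorem also implies the
vertex-weighted result of \cite{BDPSW25}, which was proved there by a second computer-assisted
analysis. We do not revisit that paper's results on hardness or on truthful mechanisms.

\subsection{Further Related Work}

The online benchmark has also been studied for stationary matching \cite{AAPS24}, combinatorial
valuations \cite{STW26} and divisible items \cite{OSS26}. Teng and Yang \cite{TY26} proved that
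it is $\mathsf{APX}$-hard to compute even under i.i.d.\ arrivals. In the related problem of
rounding a fractional matching that is revealed online, Harris, Li, Raju and Valieva
\cite{HLRV26} obtained the ratio $0.68$ with an algorithm simpler than that of \cite{NSW25}.

\section{Preliminaries and Technical Overview}

\paragraph{Problem definition.}
The offline nodes are $[n]$, and the online nodes $t=1,\dots,T$ arrive in this order. Node $t$
independently draws a \emph{type} $j$ from an explicitly given finite list, with probability
$p_{j,t}>0$, where $\sum_j p_{j,t}=1$. The type is revealed on arrival, and gives the edge
$(i,t)$ weight $w_{i,j,t}\ge 0$. A node that fails to arrive is modeled by a type with all
weights zero.

\paragraph{The LP relaxation.}
We use the standard relaxation of \cite{TT22,PPSW21}. Writing
$y_{i,t}:=\sum_{t'<t}\sum_j x_{i,j,t'}$, it is
\begin{align}
\max\quad & \sum_{i,j,t} w_{i,j,t}\,x_{i,j,t} \tag{LP}\label{LP}\\
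\text{s.t.}\quad & \sum_i x_{i,j,t}\le p_{j,t} && \text{for all } j,t, \label{eq:online}\\
& 0\le x_{i,j,t}\le p_{j,t}\,(1-y_{i,t}) && \text{for all } i,j,t. \label{eq:free}
\end{align}

\begin{prop}\label{prop:LP}
The optimum of \eqref{LP} is at least $\opton$.
\end{prop}
\begin{proof}
Given an online algorithm, let $x_{i,j,t}$ be the probability that $t$ has type $j$ and is
matched to $i$. The objective is then the algorithm's expected weight, and \eqref{eq:online}
holds because $t$ is matched at most once. Node $i$ is free just before time $t$ with probability
$1-y_{i,t}$, independently of the type of $t$. This gives \eqref{eq:free}.
\end{proof}

Summing \eqref{eq:free} over $j$ gives $y_{i,t+1}\le 1$, so every $y_{i,t}$ lies in $[0,1]$. By
\eqref{eq:free} we may write
\begin{equation}\label{eq:r}
x_{i,j,t}=p_{j,t}\,(1-y_{i,t})\,r_{i,j,t}\qquad\text{with } r_{i,j,t}\in[0,1],
\end{equation}
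taking $r_{i,j,t}=0$ if $y_{i,t}=1$. Constraint \eqref{eq:online} then says that the vector
$(r_{i,j,t})_i$ belongs to the polytope
\[
P_t:=\Big\{r\in[0,1]^n \;:\; \sum_i (1-y_{i,t})\,r_i\le 1\Big\}.
\]

\subsection{Technical overview}

An arrival gives each free node $i$ a share of its matching probability, heaviest edge first,
until the probability runs out. The share is $r_{i,j,t}$ times a factor that depends only on
$y_{i,t}$. The effect of this factor is to replace $x_{i,j,t}$ by $f(y_{i,t})\,x_{i,j,t}$, for an
increasing function $f$ with $\int_0^1 f=1$. A short induction bounds the probability that the
arrival stays unmatched by $\prod_i(1-f(y_{i,t})\,u_i)$, where $u_i=(1-y_{i,t})\,r_i$.

This product is too weak at a general point of $P_t$. However, the true matching probability is
concave in $r$, so we need the product only at extreme points. There, every coordinate but one
has $u_i=0$ or $u_i=1-y_{i,t}$, and its factor is a function of $u_i$ alone. We choose $f$ so that
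each such factor is at most $e^{-5u_i/4}$. The one remaining coordinate costs a constant factor
of about $1.075$. The ratio is thus about $1-1.075\,e^{-5/4}\approx 0.692$.

\paragraph{Relation to earlier proofs.}
Rounding with the probabilities $r_{i,j,t}$ and favoring the heaviest edge comes from
\cite{BDL22}. Rescaling is due to \cite{NSW25}. It is formulated for general monotone $f$ in
\cite[Section 5.1]{BDPSW25}, and applied there with a step function. Apart from the scaling, our
algorithm has the same matching probabilities as that of \cite[Appendix G]{BDPSW25}.
Lemma~\ref{lem:product} merges the correlation bound of that appendix, which follows
\cite{BDL22}, with the ``independent coin'' bound of \cite[Section 4.1]{BDPSW25}.

Concavity is used in \cite[Section 4.2]{BDPSW25} too, in the manner of pipage rounding
\cite{AS04}, to round the \emph{rescaled} coefficients of the \emph{low-degree} nodes. That paper
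also remarks that basic solutions of the LP are nearly binary. What is new here is to apply
concavity to the \emph{unscaled} variables of \emph{all} nodes at once, over the LP's own polytope
$P_t$, and to fit $f$ to the extreme points. This is what removes the bucketing and the numerical
optimization.

\section{The Algorithm}

For $y\in[0,1]$ define
\[
q(y):=1-\frac{7y+y^3}{8},\qquad
f(y):=-q'(y)=\frac{7+3y^2}{8},\qquad
\rho(y):=\frac{7+3y^2}{8+y+y^2}.
\]
We will see that $q(y_{i,t})$ is a lower bound on the probability that $i$ is free at time $t$.
The function $q$ is concave and decreases from $q(0)=1$ to $q(1)=0$. We have $0\le\rho(y)\le 1$,
because $2y^2\le 1+y$. Finally, the factorization $8q(y)=(1-y)(8+y+y^2)$ gives
\begin{equation}\label{eq:identity}
\rho(y)\,q(y)=(1-y)\,f(y).
\end{equation}
Let $F_t$ be the set of offline nodes that are free just before time $t$.

\begin{algorithm}[H]
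\caption{Heaviest Share First}\label{alg}
\begin{algorithmic}[1]
\State Solve \eqref{LP}, and define the \emph{shares} $a_{i,j,t}:=\rho(y_{i,t})\,r_{i,j,t}\in[0,1]$.
\For{$t=1,\dots,T$}
\State Observe the type $j$ of $t$, and sort $F_t$ by non-increasing $w_{i,j,t}$.
\State In this order, starting at $0$, give the nodes $i\in F_t$ consecutive half-open intervals
of length $a_{i,j,t}$.
\State Draw $U$ uniformly from $[0,1)$. Match $t$ to the node whose interval contains $U$, if any.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $W_t$ be the weight gained at time $t$. Two properties can be read off from the intervals.

\begin{fact}\label{fact:step}
Conditioned on $F_t$ and on $t$ having type $j$:
\begin{enumerate}
\item[(a)] each $i\in F_t$ is matched to $t$ with probability at most $a_{i,j,t}$;
\item[(b)] for every $w>0$, the probability that $W_t\ge w$ is
$\min\big(1,\ \sum_{i\in F_t:\,w_{i,j,t}\ge w}a_{i,j,t}\big)$.
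\end{enumerate}
\end{fact}

The next lemma is all that we need to know about $F_t$. Its right-hand side is what the left-hand
side would be if each node $i$ were free independently with probability $q(y_{i,t})$.

\begin{lem}\label{lem:product}
For every time $t$ and every $c\in[0,1]^n$,
\[
\E\Big[\prod_{i\in F_t}(1-c_i)\Big]\le\prod_{i=1}^n\big(1-c_i\,q(y_{i,t})\big).
\]
\end{lem}
\begin{proof}
We use induction on $t$. For $t=1$ the two sides are equal. For the step from $t$ to $t+1$, let
$h_i:=\sum_j p_{j,t}\,a_{i,j,t}\in[0,1]$. The type of $t$ is independent of $F_t$. So, given
$F_t$, Fact~\ref{fact:step}(a) shows that each $i\in F_t$ is matched at time $t$ with probability
at most $h_i$. At most one node is matched, and removing $i$ from $F_t$ increases the product by
$c_i\prod_{k\in F_t\setminus\{i\}}(1-c_k)$. Hence
\[
\E\Big[\prod_{i\in F_{t+1}}(1-c_i)\;\Big|\;F_t\Big]
\le\prod_{i\in F_t}(1-c_i)+\sum_{i\in F_t}h_ic_i\prod_{k\in F_t\setminus\{i\}}(1-c_k)
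\le\prod_{i\in F_t}\big((1-c_i)+h_ic_i\big),
\]
where the second inequality follows by expanding the last product into non-negative terms. Now
take expectations and apply the induction hypothesis to the vector $(c_i(1-h_i))_i$:
\[
\E\Big[\prod_{i\in F_{t+1}}(1-c_i)\Big]\le\prod_{i=1}^n\big(1-c_i\,(1-h_i)\,q(y_{i,t})\big).
\]
It remains to check that $(1-h_i)\,q(y_{i,t})\ge q(y_{i,t+1})$. By \eqref{eq:identity} and
\eqref{eq:r}, we have $h_i\,q(y_{i,t})=f(y_{i,t})\sum_j x_{i,j,t}$. Since a concave function lies
below its tangents,
\[
(1-h_i)\,q(y_{i,t})=q(y_{i,t})+q'(y_{i,t})\,(y_{i,t+1}-y_{i,t})\ge q(y_{i,t+1}).\qedhere
\]
\end{proof}

\section{Lower Bounding \texorpdfstring{$\E[\min(1,X)]$}{E[min(1,X)]} via Extreme Points}

By Fact~\ref{fact:step}(b), we need to bound the truncated expectation of a sum of shares. We
begin with the two scalar inequalities for which $f$ was chosen. Let
$K:=\frac{7}{10}e^{3/7}$, and note that $K\ge\frac{7}{10}(1+\frac37)=1$.

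\begin{fact}\label{fact:scalar}
Let $y,r\in[0,1]$ and $u:=(1-y)\,r$. Then
\begin{enumerate}
\item[(a)] $1-f(y)\,u\le K e^{-5u/4}$;
\item[(b)] $1-f(y)\,u\le e^{-5u/4}$ if $r\in\{0,1\}$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), use $f\ge\frac78$ and $1+z\le e^z$:
\[
1-f(y)\,u\le 1-\tfrac78u=\tfrac{7}{10}\big(1+\tfrac37-\tfrac54u\big)\le K e^{-5u/4}.
\]
Part (b) is trivial for $r=0$. For $r=1$ we have $y=1-u$. Comparing coefficients and using
$1-z+z^2/2-z^3/6\le e^{-z}$ gives
\[
1-f(1-u)\,u=1-\tfrac54u+\tfrac34u^2-\tfrac38u^3
\le 1-\tfrac54u+\tfrac{25}{32}u^2-\tfrac{125}{384}u^3\le e^{-5u/4}.\qedhere
\]
\end{proof}

Our approximation ratio is
\[
\alpha:=1-Ke^{-5/4}=1-\tfrac{7}{10}e^{-23/28}.
\]
The first five terms of the exponential series give $e^{23/28}>e^{0.82}>2.26$. Therefore
$\alpha>1-0.7/2.26>0.69$.

\begin{lem}\label{lem:main}
For every time $t$ and every $r\in P_t$, the sum $X(r):=\sum_{i\in F_t}\rho(y_{i,t})\,r_i$
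satisfies
\[
\E[\min(1,X(r))]\ge\alpha\sum_{i=1}^n(1-y_{i,t})\,r_i.
\]
\end{lem}
\begin{proof}
The distribution of $F_t$ is fixed, and only $r$ varies. The left-hand side is thus concave in
$r$, while the right-hand side is linear. So we may assume that $r$ is an extreme point of $P_t$.

Write $u_i:=(1-y_{i,t})\,r_i$ and $s:=\sum_i u_i\le 1$. For $c\in[0,1]^n$, the union bound gives
$\min(1,\sum_{i\in F_t}c_i)\ge 1-\prod_{i\in F_t}(1-c_i)$. Taking $c_i=\rho(y_{i,t})\,r_i$ and
applying Lemma~\ref{lem:product} and \eqref{eq:identity}, we get
\begin{equation}\label{eq:coin}
\E[\min(1,X(r))]\ge 1-\prod_{i=1}^n\big(1-f(y_{i,t})\,u_i\big),
\end{equation}
where every factor is non-negative. An extreme point of $P_t$ has at least $n$ tight constraints,
and the only constraint other than $0\le r_i\le 1$ is $s\le 1$. This leaves two cases.

\emph{Case 1: all $r_i$ are in $\{0,1\}$.} By Fact~\ref{fact:scalar}(b), the right-hand side of
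\eqref{eq:coin} is at least $1-e^{-5s/4}$. By concavity in $s\in[0,1]$, this is at least
$(1-e^{-5/4})\,s\ge\alpha s$.

\emph{Case 2: exactly one $r_i$ is fractional, and $s=1$.} Apply Fact~\ref{fact:scalar}(a) to
that coordinate and Fact~\ref{fact:scalar}(b) to the others. The right-hand side of
\eqref{eq:coin} is then at least $1-Ke^{-5/4}=\alpha s$.
\end{proof}

\section{The Edge-Weighted Analysis}

To finish, we apply Lemma~\ref{lem:main} at each weight threshold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a time $t$, a type $j$ and a threshold $w>0$. Let $r_i:=r_{i,j,t}$ if $w_{i,j,t}\ge w$, and
$r_i:=0$ otherwise. Lowering coordinates to zero keeps a vector in $P_t$, so $r\in P_t$. Since
$F_t$ is independent of the type of $t$,
\begin{align*}
\Pr[\,t\text{ has type }j\text{ and }W_t\ge w\,]
&=p_{j,t}\cdot\E[\min(1,X(r))] && \text{Fact~\ref{fact:step}(b)}\\
&\ge\alpha\sum_{i:\,w_{i,j,t}\ge w}x_{i,j,t}. && \text{Lemma~\ref{lem:main} and \eqref{eq:r}}
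\end{align*}
Integrating over $w$, summing over $j$ and $t$, and using Proposition~\ref{prop:LP}, we obtain
\[
\sum_t\E[W_t]=\sum_t\int_0^\infty\Pr[W_t\ge w]\,dw
\ge\alpha\sum_{i,j,t}w_{i,j,t}\,x_{i,j,t}\ge\alpha\cdot\opton .
\]
Algorithm~\ref{alg} solves one LP of polynomial size. For each arrival it then sorts and adds at
most $n$ rational numbers of polynomial length. It therefore runs in polynomial
time.\footnote{Finitely many random bits suffice. Truncating each $U$ to $b$ bits changes the run
with probability at most $nT2^{-b}$, and so loses at most $nT^2\,2^{-b}\,w_{\max}$ in expectation.
Here $w_{\max}$ is the largest weight, and $\opton\ge w_{\max}\cdot\min_{j,t}p_{j,t}$. For
polynomially large $b$, the loss is below $(\alpha-0.69)\cdot\opton$.}
\end{proof}

\end{document}
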